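\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Lat}{\mathbb L}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{\bf A Short Proof of Universality in Two-Dimensional Enhancement Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Camia showed that a monotonic enhancement of planar site percolation which
does not shift the critical point also preserves the critical exponents,
the limiting crossing probabilities and, on the triangular lattice, the full
scaling limit. We give a short proof. Its core is deterministic: in every
configuration, a monotonic nonessential enhancement displaces long open paths
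and large boundary loops by at most a constant. The statement about paths
holds in every dimension. An appendix proves, for monotonic enhancements of
all regular planar lattices, the Aizenman--Grimmett theorem that essential
enhancements do shift the critical point.
\end{abstract}

\section{Introduction}

The large-scale behavior of a critical lattice model is expected to be
insensitive to the details of its local rules. For percolation this principle,
called universality, predicts that critical exponents and scaling limits
survive any local modification that leaves the model critical. Rigorous
results cover only particular modifications, such as the cellular automata
studied in~\cite{cns,bootstrap}.

A broad class is that of the \emph{enhancements} of Aizenman and
Grimmett~\cite{ag}, which open additional sites according to a rule of finite
range. An enhancement is \emph{essential} if a single application of the rule
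can create a doubly-infinite self-repelling path. Camia~\cite{camia} showed that
a monotonic nonessential enhancement in two dimensions changes neither the
critical point nor the universality class. His proof, the only one we know,
follows closed paths in the matching lattice. It uses three topological lemmas
to identify ``protected'' sites, exploration processes to show that such sites
are frequent, and a genealogy and subdivision of boundary loops to compare the
two scaling limits.

We replace these steps by two observations. First, by compactness, any site
that a nonessential enhancement can open may be bypassed within a bounded
distance. Second, by monotonicity, the new sites may be opened in a bounded
number of rounds, the sites of each round being far apart. One round moves
paths and loops by a bounded distance, and hence so does the whole enhancement.
This yields all the universality theorems of~\cite{camia}. Those on the
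critical point and the exponents extend to every dimension.

We keep several ideas from~\cite{camia}: working with the sites that the rule
could open, contradicting nonessentiality by a configuration with two rays,
opening a ball at bounded cost, and comparing a rectangle with a slightly
easier one. Compactness and coloring by sparse classes are standard devices.
No lemma of~\cite{camia} is used, and the percolation theorems that we quote
concern the independent model only.

The converse statement, that essential enhancements lower the critical point,
is quoted in~\cite{camia} from~\cite{ag}. Balister, Bollob\'as and
Riordan~\cite{bbr} later found that a combinatorial lemma in~\cite{ag} is false.
Among planar site models, they repaired the proof for the square lattice and
outlined a repair for the triangular one. So that nothing depends on this gap,
we prove the converse for all the lattices of~\cite{camia} in an appendix.
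A reader who grants the theorem of~\cite{ag} can skip it.

Section~\ref{preview} states the results for the triangular lattice.
Section~\ref{enhancement} gives the definitions and the two observations, and
Section~\ref{more} states the general results. The proofs are in
Sections~\ref{proofs-enh} and~\ref{proofs-univ}.

\section{Preview of the Universality Results}\label{preview}

Open each site of a lattice with probability $p$, and activate a monotonic
enhancement at each site with probability $s\in(0,1]$, all independently;
precise definitions are in Section~\ref{enhancement}. Write $\omega$ and
$\hat\omega$ for the sets of open sites before and after the enhancement, and
$C$ and $\hat C$ for the corresponding clusters of the origin $o$.

\subsection{Critical Exponents}

Let $\theta(p)=\Prob(|C|=\infty)$, $\tau_p(x)=\Prob(x\in C)$ and
$\chi(p)=\sum_x\tau_p(x)$. Let $1/\xi(p)$ be the limit of
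$-|x|^{-1}\log\tau_p(x)$ as $x\to\infty$ in a fixed direction. Replacing $C$ by
$\hat C$ defines $\theta(p,s)$, $\tau_{p,s}$, $\chi(p,s)$ and $\xi(p,s)$.
The critical points are $p_c=\inf\{p:\theta(p)>0\}$ and
$p_c(s)=\inf\{p:\theta(p,s)>0\}$. The exponents, when they exist, are defined by
\begin{align*}
\theta(p)&=(p-p_c)^{\beta+o(1)} && (p\downarrow p_c),\\
\chi(p)&=(p_c-p)^{-\gamma+o(1)}, & \xi(p)&=(p_c-p)^{-\nu+o(1)}\quad(p\uparrow p_c),\\
\tau_{p_c}(x)&=|x|^{-\eta+o(1)}, & \Prob_{p_c}(|C|\ge n)&=n^{-1/\delta_0+o(1)}
\quad(|x|,n\to\infty).
\end{align*}
We write $\delta_0$ for the usual $\delta$, which will denote the mesh.
On the triangular lattice $\T$ we have $p_c=1/2$, and all five exponents
exist~\cite{sw,lsw,kesten87}.

\begin{theorem}\label{T-exp}
If a monotonic enhancement on $\T$ does not shift the critical point, then the
enhanced model has the same exponents $\beta,\gamma,\nu,\eta,\delta_0$ as the
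independent one.
\end{theorem}

\subsection{Cardy's Formula and the Full Scaling Limit}

A \emph{quad} is a set $\cQ=h([-1,1]^2)$, with the four sides inherited from the
square, where $h$ is a homeomorphism of the plane. By the Schoenflies theorem,
this covers every Jordan domain with four marked boundary points.
A \emph{crossing} of $\cQ$ is an open path whose first and last edges meet the
top and bottom sides, and whose sites other than its ends lie inside $\cQ$.
Smirnov's theorem~\cite{smirnov} (see~\cite[Chapter~7]{br}) says that the
probability of a crossing on $\delta\T$ at $p=1/2$ converges, as $\delta\to0$,
to Cardy's formula $F(\cQ)$, a continuous function of the conformal modulus
of $\cQ$.

\begin{theorem}\label{T-cardy}
If a monotonic enhancement on $\T$ does not shift the critical point, then at
$p=1/2$ the enhanced crossing probability of every quad $\cQ$ converges to
$F(\cQ)$.
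\end{theorem}

Camia and Newman~\cite{cn1,cn2} proved that the collection of all boundaries
between open and closed clusters of $\delta\T$ at $p=1/2$ converges in law, in
the metric recalled in Section~\ref{more-loops}. The limit is the
\emph{full scaling limit}.

\begin{theorem}\label{T-full}
If a monotonic enhancement on $\T$ does not shift the critical point, then the
enhanced model has the same full scaling limit as the independent one.
\end{theorem}

\section{Enhancement Percolation}\label{enhancement}

\subsection{Lattices and Notation}

A \emph{lattice} $\Lat$ is a connected, locally finite graph in $\R^k$,
$k\ge2$, with a site $o$ at the origin and finitely many sites in each bounded
set, which is invariant under $k$ independent translations. The translations
that they generate are the \emph{periods}. We have $0<p_c<1$.

A \emph{mosaic} is a lattice in $\R^2$ drawn without crossings, each face of
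which is bounded by a cycle. A \emph{regular planar lattice} is obtained from
a mosaic by \emph{close-packing} a periodic, possibly empty, set of faces,
that is, by joining all pairs of vertices of each such face inside that face.
This is the class considered in~\cite{kesten,camia}. It contains the square,
triangular and hexagonal lattices and their matching lattices.

We write $d$ for the graph distance, and $B_x(n)$ and $\partial B_x(n)$ for the
sets of sites at distance at most $n$ and exactly $n$ from $x$.
A configuration is identified with its set of open sites. Paths are
self-avoiding. A path is \emph{self-repelling} if only its consecutive sites
are adjacent. A shortest path within any set of sites has this property.

\subsection{Essential and Monotonic Enhancements}

An \emph{enhancement} of range $R$ assigns to each site $y$ and configuration
$\omega$ a set $\phi_y(\omega)\subset B_y(R)$, which depends only on
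$\omega\cap B_y(R)$, in a way that commutes with the periods. It is
\emph{monotonic} if $\omega\subset\omega'$ implies
$\phi_y(\omega)\subset\phi_y(\omega')$. It is \emph{essential} if, for some $y$
and $\omega$, the set $\omega\cup\phi_y(\omega)$ contains a doubly-infinite
self-repelling path while $\omega$ does not. If $\alpha$ is the set of
activated sites, then
\[
\hat\omega=\omega\cup\bigcup_{y\in\alpha}\phi_y(\omega).
\]

\begin{theorem}\label{threshold}
Consider a monotonic enhancement, and let $s\in(0,1]$.
\begin{itemize}
\item[(a)] On any lattice, if the enhancement is nonessential, then $\hat\omega$
has an infinite cluster only if $\omega$ does. In particular $p_c(s)=p_c$.
\item[(b)] On a regular planar lattice, if the enhancement is essential, then
$p_c(s)<p_c$.
\end{itemize}
\end{theorem}

By (b), the enhancements in Theorems~\ref{T-exp}--\ref{T-full} are nonessential.
\emph{From now until the appendix, we fix a monotonic nonessential enhancement.}

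\subsection{Bypasses and Rounds}

Let $E(\omega)=\bigcup_y\phi_y(\omega)$, the union being over all sites. This
set increases with $\omega$, and whether it contains $x$ depends only on
$\omega\cap B_x(2R)$. All we shall use about the activation is that
\begin{equation}\label{sandwich}
\omega\subset\hat\omega\subset\omega\cup E(\omega).
\end{equation}

\begin{lemma}[Bypasses]\label{bypass}
There is an integer $r\ge1$ with the following property. Let $\omega$ be any
configuration and $x\in E(\omega)\setminus\omega$. If two neighbors of $x$ are
each joined to $\partial B_x(r)$ in $\omega$, then they are joined to each other
in $\omega\cap B_x(r)$.
\end{lemma}

\begin{lemma}[Rounds]\label{rounds}
Let $m=\max_x|B_x(2r)|$. Whenever \eqref{sandwich} holds, there are configurations
\[
\omega=\omega_0\subset\omega_1\subset\dots\subset\omega_m=\hat\omega
\]
such that each $S_j=\omega_j\setminus\omega_{j-1}$ is contained in
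$E(\omega_{j-1})$, and distinct sites of $S_j$ are more than $2r$ apart.
\end{lemma}

Set $K=mr$. This constant depends only on the lattice and the enhancement.

\begin{proposition}[Paths]\label{paths}
Suppose that \eqref{sandwich} holds, and let $\pi$ be a path in $\hat\omega$
from $a$ to $b$, where $d(a,b)\ge2K$. Then $\omega$ contains a path from
$B_a(K)$ to $B_b(K)$ which stays within distance $K$ of $\pi$.
\end{proposition}

\section{More Universality Results}\label{more}

\subsection{Critical Exponents}

\begin{theorem}\label{G-exp}
Let $\Lat$ be any lattice and $\kappa=\max_x|B_x(2K)|$. For all $p\in(0,1]$,
all sites $x$ and all $n$,
\begin{gather}
\tau_p(x)\le\tau_{p,s}(x)\le p^{-2\kappa}\tau_p(x),\label{tau}\\
\Prob(|C|\ge n)\le\Prob(|\hat C|\ge n)\le p^{-\kappa}\,\Prob(|C|\ge n/\kappa).
\label{volume}
\end{gather}
Consequently $\theta(p)\le\theta(p,s)\le p^{-\kappa}\theta(p)$,
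$\chi(p)\le\chi(p,s)\le p^{-2\kappa}\chi(p)$ and $\xi(p,s)=\xi(p)$.
Each of $\beta,\gamma,\nu,\eta,\delta_0$ that exists for the independent model
exists for the enhanced model and has the same value.
\end{theorem}

\subsection{Crossing Probabilities}

Let $\psi_\delta(\cQ)$ and $\hat\psi_\delta(\cQ)$ be the crossing probabilities
of $\cQ=h([-1,1]^2)$ on $\delta\Lat$ before and after the enhancement. For
$0<\varepsilon<1$ put
$\cQ_\varepsilon=h([-1-\varepsilon,1+\varepsilon]\times[-1+\varepsilon,1-\varepsilon])$.

\begin{theorem}\label{G-cross}
On a regular planar lattice, for all sufficiently small $\delta$,
\begin{equation}\label{cross}
\psi_\delta(\cQ)\le\hat\psi_\delta(\cQ)\le\psi_\delta(\cQ_\varepsilon).
\end{equation}
In particular, if the critical crossing probabilities of rectangles converge to
a continuous function of the aspect ratio, then the enhanced ones converge to
the same function.
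\end{theorem}

\subsection{The Full Scaling Limit}\label{more-loops}

Let $\Lat=\T$, with edges of length $1$, and regard each site as a hexagonal
cell of the dual lattice. The sides separating open from closed cells form
disjoint simple curves, the \emph{boundaries} of the configuration.

\begin{proposition}[Loops]\label{loops}
Suppose that \eqref{sandwich} holds on $\T$. For each boundary loop of $\omega$
of Euclidean diameter greater than $4K$, there is a boundary loop of
$\hat\omega$ such that, suitably parametrized, the two loops are within
Euclidean distance $2K$ at all times. The same holds with $\omega$ and
$\hat\omega$ interchanged.
\end{proposition}

At $p=1/2$ all closed clusters of $\omega$, and hence of $\hat\omega$, are
almost surely finite~\cite{kesten}, so all boundaries are loops. Let
$\cF_\delta$ and $\hat\cF_\delta$ be the two collections of loops, scaled by
$\delta$. As in~\cite{ab,cn1,camia}, give the plane the metric $\Delta$ with
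length element $(1+|u|^2)^{-1}|du|$. It is at most the Euclidean metric, and
adding a point at infinity makes the plane a compact sphere. The distance
between two loops is the infimum, over their parametrizations, of the uniform
$\Delta$-distance. Let $\operatorname{dist}$ be the induced Hausdorff distance
between (closures of) collections of loops.

\begin{proposition}\label{distance}
At $p=1/2$, almost surely $\operatorname{dist}(\cF_\delta,\hat\cF_\delta)\to0$
as $\delta\to0$.
\end{proposition}

\section{Proofs of the Enhancement Percolation Results}\label{proofs-enh}

\begin{proof}[Proof of Lemma~\ref{bypass}]
Fix a site $x$ and two neighbors $u,v$ of $x$. Let $A_n$ be the set of
configurations $\omega$ such that $x\in E(\omega)\setminus\omega$ and $u,v$ lie
in different clusters of $\omega\cap B_x(n)$, both meeting $\partial B_x(n)$.
These sets decrease with $n$ and are compact in the product topology. Up to
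periods there are finitely many triples $(x,u,v)$, so it suffices to show that
some $A_n$ is empty.

If none is empty, some $\omega$ belongs to all of them. Then $u$ and $v$ lie in
different infinite clusters $C_1,C_2$ of $\omega$. By K\"onig's lemma, the graph
induced on $C_i\cup\{x\}$ contains an infinite geodesic starting at $x$. Let
$\lambda_i$ be this geodesic with $x$ removed. As $C_1$ and $C_2$ are not
adjacent, $\lambda_1\cup\{x\}\cup\lambda_2$ is a doubly-infinite self-repelling
path. Put
\[
\omega'=(\omega\cap B_x(2R))\cup\lambda_1\cup\lambda_2\subset\omega .
\]
Since $\omega'$ agrees with $\omega$ on $B_x(2R)$, we have $x\in\phi_y(\omega')$
for some $y$, so $\omega'\cup\phi_y(\omega')$ contains this path. But $\omega'$
contains no doubly-infinite path, because each infinite cluster of $\omega'$
consists of one self-repelling ray $\lambda_i$ and finitely many other sites.
Thus the enhancement is essential, a contradiction.
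\end{proof}

\begin{proof}[Proof of Lemma~\ref{rounds}]
Color the sites greedily with $m$ colors, so that distinct sites at distance at
most $2r$ receive different colors. Let $S_j$ consist of the sites of
$\hat\omega\setminus\omega$ with color $j$, and let
$\omega_j=\omega_{j-1}\cup S_j$. By \eqref{sandwich} and monotonicity,
$S_j\subset E(\omega)\subset E(\omega_{j-1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{paths}]
It suffices to prove the statement with $\omega_{j-1},\omega_j,r$ in place of
$\omega,\hat\omega,K$. We can then apply it for $j=m,\dots,1$, since each step
reduces the distance between the ends by at most $2r$.

So let $\pi\subset\omega_j$ run from $a$ to $b$, with $d(a,b)\ge2r$. Let $\pi_0$
be the part of $\pi$ strictly between its last visit to $B_a(r-1)$ and its next
visit to $B_b(r-1)$. It runs from $\partial B_a(r)$ to $\partial B_b(r)$, and
all its sites are at distance at least $r$ from both $a$ and $b$.

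Let $x\in S_j\cap\pi_0$, and let $u,v$ be the sites before and after $x$ on
$\pi$. Following $\pi$ from $u$ towards $a$, or from $v$ towards $b$, we reach
$\partial B_x(r)$ through $B_x(r)\setminus\{x\}$, which contains no site of
$S_j$. By Lemma~\ref{bypass}, $u$ and $v$ are joined in
$\omega_{j-1}\cap B_x(r)$. Replacing every such $x$ by its bypass turns $\pi_0$
into a walk in $\omega_{j-1}$ from $B_a(r)$ to $B_b(r)$, within distance $r$ of
$\pi$. Erase its loops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}(a)]
If $a$ lies in an infinite cluster of $\hat\omega$, then by
Proposition~\ref{paths} the finite set $B_a(K)$ is joined in $\omega$ to
arbitrarily distant sites.
\end{proof}

Part (b) is proved in Appendix~\ref{appendix}.

\section{Proofs of the Universality Results}\label{proofs-univ}

\subsection{Critical Exponents}

\begin{proof}[Proof of Theorems~\ref{G-exp} and~\ref{T-exp}]
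The lower bounds hold because $\omega\subset\hat\omega$. For a finite set $B$
and any event $A$,
\begin{equation}\label{cost}
\Prob(\omega\cup B\in A)=\Prob(\omega\in A\mid B\subset\omega)
\le p^{-|B|}\,\Prob(\omega\in A).
\end{equation}
If $x\in\hat C$, then $o$ and $x$ are joined in $\omega\cup B_o(K)\cup B_x(K)$:
either the two balls meet, or Proposition~\ref{paths} applies. With \eqref{cost}
this gives \eqref{tau}. For the same reason, every site of $\hat C$ is within
distance $2K$ of the cluster $C^+$ of $o$ in $\omega\cup B_o(K)$. Hence
$|\hat C|\le\kappa|C^+|$, and \eqref{cost} gives \eqref{volume}.

The statements about $\theta$, $\chi$ and $\xi$ follow by letting $n\to\infty$
in \eqref{volume}, summing \eqref{tau}, and taking logarithms in \eqref{tau}.
Since $p^{-2\kappa}$ is bounded near $p_c$, the exponents agree.
Theorem~\ref{T-exp} is the case $\Lat=\T$.
\end{proof}

\subsection{Crossing Probabilities}

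\begin{proof}[Proof of Theorems~\ref{G-cross} and~\ref{T-cardy}]
The first inequality in \eqref{cross} is clear. If $\hat\omega$ crosses $\cQ$
and $\delta$ is small, Proposition~\ref{paths} gives a path in $\omega$ which
stays within $O(\delta)$ of $\cQ$ and whose ends are within $O(\delta)$ of the
top and bottom sides. The map $h^{-1}$ is uniformly continuous on compact sets.
So, for small $\delta$, it sends this path to a curve in the strip
$(-1-\varepsilon,1+\varepsilon)\times\R$ that starts above height
$1-\varepsilon$ and ends below height $-1+\varepsilon$. The path therefore
contains a crossing of $\cQ_\varepsilon$, which proves \eqref{cross}.

Now let $\delta\to0$ and then $\varepsilon\to0$. For rectangles take $h$ affine
and use the assumed continuity. For a general quad on $\T$, use Smirnov's
theorem and the fact that $F(\cQ_\varepsilon)\to F(\cQ)$. This fact follows from
Rad\'o's theorem~\cite[Theorem~2.11]{pommerenke}: if parametrized Jordan curves
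converge uniformly to a Jordan curve, then the normalized conformal maps onto
their interiors converge uniformly on the closed unit disc.
\end{proof}

\subsection{The Full Scaling Limit}

\begin{proof}[Proof of Proposition~\ref{loops}]
Consider one round, from $\omega_{j-1}$ to $\omega_j$. For $x\in S_j$ let $H_x$
be the convex hull of $B_x(r)$. These are disjoint hexagons of diameter $2r$,
outside which the two configurations have the same boundaries. Inside $H_x$ the
boundaries form loops and \emph{chords}, that is, arcs with both ends on
$\partial H_x$. The set of ends of chords is the same for both configurations.
We claim that the chords also pair these ends in the same way.

First, at most one chord of $\omega_{j-1}$ meets the cell of $x$. Suppose that
two chords $\sigma_1,\sigma_2$ do. Then $\sigma_i$ crosses an edge $xu_i$ of
$\T$ with $u_i$ open. The open cells along $\sigma_i$ join $u_i$ to
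$\partial B_x(r)$, so by Lemma~\ref{bypass} an open path in $B_x(r)$ joins $u_2$
to $u_1$. Preceded by the edge $xu_2$, it leads from $x$ to $u_1$ inside $H_x$
without meeting $\sigma_1$. This is impossible, as $\sigma_1$ separates $x$ from
$u_1$ in $H_x$.

Chords that avoid the cell of $x$ are unaffected when $x$ is opened. At most two
ends remain, and they must be paired with each other in both configurations.
This proves the claim.

Now take a loop of either configuration with diameter greater than $2r$. It is
contained in no $H_x$. Replacing each of its chords by the chord of the other
configuration with the same ends gives a loop of the other configuration. If
corresponding chords are traversed during the same time interval, the two loops
are always within distance $2r$. In particular their diameters differ by at most
$4r$. A loop of diameter greater than $4K=4mr$ can therefore be followed through
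all $m$ rounds, forwards or backwards, and it moves by at most $2mr=2K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{distance}]
Proposition~\ref{loops} matches the large loops. To match the small ones, let
$Z$ be the set of sites $z$ such that, in $\omega$, the ball $B_z(2K+1)$ is
closed and $\partial B_z(2K+2)$ is open. Around each $z\in Z$ there is a loop of
$\omega$ with diameter greater than $4K$. By Proposition~\ref{loops}, both
$\omega$ and $\hat\omega$ then have a loop lying within distance $6K$ of $z$.
We match each loop of diameter at most $4K$ to a nearby loop of this kind in the
other configuration, and obtain
\[
\operatorname{dist}(\cF_\delta,\hat\cF_\delta)\le10K\delta+\sup_u\Delta(u,\delta Z).
\]
For a distant site $x$, the Euclidean disc of radius $|x|^{1/2}$ about $x$
contains at least a constant times $|x|$ disjoint balls of radius $2K+2$.
It therefore misses $Z$ with probability at most $e^{-c|x|}$, for some $c>0$.
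By Borel--Cantelli, almost surely only finitely many of these discs miss $Z$.
Taking $x$ nearest to $u/\delta$, we get $\Delta(u,\delta Z)\to0$ for every
$u\in\R^2\setminus\{0\}$. These functions of $u$ are $1$-Lipschitz on a compact
sphere, so the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-full}]
The collections $\cF_\delta$ converge in law, and their distance from
$\hat\cF_\delta$ tends to $0$ in probability. Hence $\hat\cF_\delta$ has the
same limit in law~\cite[Theorem~3.1]{billingsley}.
\end{proof}

\appendix
\section{Essential Enhancements of Planar Lattices}\label{appendix}

Here we prove Theorem~\ref{threshold}(b). The deactivation step and the
differential inequality are those of~\cite{ag}, as presented in~\cite{bbr}.
Lemma~\ref{splice} takes the place of the faulty rerouting step. Grimmett and
Li~\cite{gl} perform a related surgery in order to compare a plane graph with
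its matching graph.

Let $\ell$ bound the diameters of the faces of the mosaic. For bounded
$A\subset\R^2$, let $[A]$ be the set of vertices of the closed faces that meet
$A$. This set lies within distance $\ell$ of $A$, is connected if $A$ is, and
contains both ends of every edge that meets $A$. Two sets of sites \emph{touch}
if they intersect or are adjacent. Let $\D(t)$ be the closed Euclidean disc of
radius $t$ about the origin.

\begin{lemma}\label{splice}
Let $\rho$ be sufficiently large. Let $P_1,P_2$ be non-touching paths from
outside $\D(13\rho)$ to $\D(\rho)$, and let $Q_1,Q_2$ be non-touching paths from
$\D(\rho)$ to outside $\D(13\rho)$. After relabeling within each pair, there are
nonempty initial segments $P_i'$ of $P_i$ outside $\D(8\rho)$ and $Q_i'$ of
$Q_i$ inside $\D(6\rho)$, and sets of sites
$X_i\subset\D(12\rho)\setminus\D(2\rho)$, such that the two sets
$P_i'\cup X_i\cup Q_i'$ are connected and do not touch each other.
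\end{lemma}

\begin{proof}
Let $A=\{6\rho\le|u|\le8\rho\}$. Let $a_i$ and $b_i$ be the first sites of $P_i$
and $Q_i$ that touch $[A]$, and let $P_i'$ and $Q_i'$ be the segments strictly
before them. Let $\Sigma$ be the sector of angle $\pi/4$ in the middle of a
largest angular gap between these four sites. Its distance from them is of order
$\rho$, so each of them is adjacent to the connected set $[A\setminus\Sigma]$.

Let $Y$ be the union of the following curves:
\begin{itemize}
\item three inner circles, of radii $3\rho,4\rho,5\rho$, and three outer
circles, of radii $9\rho,10\rho,11\rho$;
\item three radial segments, from radius $3\rho$ to $11\rho$, on the rays that
divide $\Sigma$ into four equal parts;
\item the arc $J\subset\Sigma$ of radius $7\rho$ that joins these segments.
\end{itemize}
The distance from $Y$ to $A\setminus\Sigma$ is of order $\rho$, so $[Y]$ touches
neither $[A\setminus\Sigma]$ nor the sites $a_i,b_i$. Delete from $[Y]$ all
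sites that touch some $P_i'$ or $Q_i'$, and let $U$ be the remaining component
that contains $[J]$.

Let $W$ be the set of sites of $[Y]$ adjacent both to $U$ and to
$P_1'\cup P_2'$. We claim that $|W|\ge3$. Otherwise there are an outer circle
$c$, and the outer half $\sigma$ of a radial segment, such that
$[c]\cup[\sigma]$ avoids $W$. This set is connected, meets $[J]$ and does not
touch the $Q_i'$, so it is contained in $U$. But $P_1'$ crosses $c$ and so meets
$[c]$, a contradiction.

No three sites of $W$ can each be adjacent to both $P_1'$ and $P_2'$. Together
with the connected sets $P_1',P_2',U$ they would form a $K_{3,3}$ minor, which
planarity forbids. (If some faces are close-packed, first replace the added
edges in each by a central vertex joined to all its vertices. The resulting
graph is planar. Such a face meets at most one of the three sets, since they do
not touch, and adding its center to that set preserves the minor.)

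Hence some $w\in W$ is adjacent to exactly one of the $P_i'$, say $P_1'$.
In the same way, using the inner circles, some $w'\in[Y]$ is adjacent to $U$ and
to exactly one of the $Q_i'$, say $Q_1'$. Take
\[
X_1=U\cup\{w,w'\},\qquad X_2=[A\setminus\Sigma]\cup\{a_2,b_2\}.
\]
Both sets $P_i'\cup X_i\cup Q_i'$ are connected. By construction $X_1$ touches
none of $P_2',X_2,Q_2'$. Finally, $P_1'$ touches neither $P_2$ nor $[A]$ and is
far from $Q_2'\cup\{b_2\}$, and the corresponding statement holds for $Q_1'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}(b)]
\emph{Step 1: a pattern.} Choose $y$ and $\zeta$ such that
$\zeta\cup\phi_y(\zeta)$ contains a doubly-infinite self-repelling path and
$\zeta$ does not. Let $Q_1,Q_2$ be two non-touching tails of this path that
avoid $B_y(R)$. They lie in different clusters of $\zeta$. Indeed, suppose that
a finite path $\lambda\subset\zeta$ joined them, and choose $q_i\in Q_i$ from
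which point on $Q_i$ does not touch $\lambda$. A shortest path from $q_1$ to
$q_2$ in $\lambda\cup Q_1\cup Q_2$, prolonged by the tails beyond $q_1$ and
$q_2$, would be a doubly-infinite self-repelling path in $\zeta$.

Fix $\rho>2\ell$ so large that Lemma~\ref{splice} applies and that:
$\D(\rho)$ contains $B_y(R)$ and the part of the path from the start of $Q_1$ to
the start of $Q_2$; every $B_z(R)$ has Euclidean diameter less than $\rho$; and
the translates of $\D(\rho/2)$ by periods cover the plane.

\smallskip
\emph{Step 2: a local modification.} Let $\cA_n$ be the event that $\hat\omega$
joins $o$ to $\Lambda_n=\{z:|z|>n\}$. It is increasing in $(\omega,\alpha)$ and
depends on finitely many variables. Suppose that $20\rho\le|v|\le n-20\rho$ and
that the state of $v$ in $\omega$ is pivotal for $\cA_n$. We show that, by
changing $\omega$ and $\alpha$ within distance $20\rho$ of $v$, we can make the
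activation of some site within that distance pivotal.

For this step, translate the pattern and the discs by a period so that
$v\in\D(\rho/2)$. Open $v$, and deactivate the sites of $\D(14\rho)$ one at a
time. If $\cA_n$ ever fails, the last site deactivated is pivotal and we are
done. Otherwise $v$ is still pivotal, and no active enhancement depends on or
affects $\D(13\rho)$. We may thus prescribe $\hat\omega$ in that disc without
changing it elsewhere.

Removing $v$ from a path of $\hat\omega$ between $o$ and $\Lambda_n$ leaves two
paths $P_1,P_2$, which we direct towards $v$. They lie in different clusters of
$\hat\omega\setminus\{v\}$. Apply Lemma~\ref{splice}, and change $\omega$ in
$\D(13\rho)$ so that the enhanced configuration becomes
$O\cup X_1\cup X_2\cup I$, where
\begin{align*}
O&=(\hat\omega\setminus\D(13\rho))\cup P_1'\cup P_2'\subset\hat\omega\setminus\{v\},\\
I&=(\zeta\cap\D(\rho))\cup Q_1'\cup Q_2'\subset\zeta .
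\end{align*}
The sets $O$ and $I$ do not touch, nor do $X_1$ and $X_2$, and $X_i$ touches
$O\cup I$ only at sites of $P_i'\cup Q_i'$. Suppose, by symmetry, that
$o\in P_1$. Then the cluster of $o$ is the union of its cluster in $O$, the set
$X_1$, and the cluster of $Q_1'$ in $I$. It does not meet $\Lambda_n$.
Activating $y$ adds $\phi_y(\zeta)$, which joins $Q_1'$ to $Q_2'$ and hence $o$
to $\Lambda_n$. So the activation of $y$ is pivotal.

\smallskip
\emph{Step 3: a differential inequality.} We may assume that $s<1$. Fix
$p_0\in(p_c,1)$. Let $f_n(p,t)$ be the probability of $\cA_n$ when the sites
with $20\rho\le|v|\le n-20\rho$ are open with probability $p$, all other sites
are open with probability $p_0$, and the activation density is $t$. For
$p\in[p_c/2,p_0]$ and $t\in[s/2,s]$, changing boundedly many variables changes
probabilities by a bounded factor. Step~2 and Russo's formula therefore give
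\[
\partial_tf_n\ge c\,\partial_pf_n,
\]
with $c>0$ independent of $n$. Choose $0<\varepsilon\le cs/4$ such that
$p_c\pm\varepsilon\in[p_c/2,p_0]$. Then $f_n$ is nondecreasing along the segment
from $(p_c+\varepsilon,s/2)$ to $(p_c-\varepsilon,s)$, so
\[
f_n(p_c-\varepsilon,s)\ge f_n(p_c+\varepsilon,s/2)\ge\theta(p_c+\varepsilon)>0 .
\]
The sites with parameter $p_0$ do not influence $\hat\omega$ in the annulus
$21\rho<|u|<n-21\rho$. Thus, in the homogeneous model with parameters
$(p_c-\varepsilon,s)$, the set $\hat\omega$ joins $\D(22\rho)$ to
$\Lambda_{n-22\rho}$ with probability at least $\theta(p_c+\varepsilon)$, for
all large $n$. So an infinite cluster of $\hat\omega$ meets $\D(22\rho)$ with
positive probability. Opening a finite connected set that contains all sites of
this disc only enlarges $\hat\omega$. Hence $\theta(p_c-\varepsilon,s)>0$.
\end{proof}

\end{document}
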